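# Antiferromagnetism without a threshold in the Hartree–Fock ground state of one-dimensional C₆₀-polymers: *A*₁C₆₀

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the weak-coupling Hartree–Fock ground state of Harigaya's model for the C₆₀-polymer with one extra electron per molecule. The energy is minimized over Slater determinants of every period, including noncollinear ones. For all but finitely many values of the conjugation parameter in $0<a\le0.7$, and for all sufficiently small Coulomb strengths $U>0$, we prove that the minimizer is an antiferromagnetic insulator with a two-molecule cell. It is unique up to a rotation of the spins. The metallic phase found numerically is therefore absent at weak coupling. The gap is of order $\exp(-{\rm const}/\sqrt U)$, and we obtain its prefactor and the ordered moment. The proof covers a class of multi-orbital chains and requires no particle–hole symmetry.

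&nbsp;

In the alkali fullerides *A*₁C₆₀, four-membered rings join the molecules into straight chains, and each molecule carries one extra electron.$^{1,2}$ The Rb compound becomes magnetic at low temperature.$^{1,3}$ A basic question is how strong the repulsion must be for the mean-field ground state of a chain to be magnetic.

The closest earlier results are the following.

(1) Harigaya$^4$ studied a model with sixty orbitals per molecule and the Ohno potential. He iterated the unrestricted Hartree–Fock equations numerically in a two-molecule cell for $a\le0.5$. He reported an antiferromagnet above a positive critical $U$ and a metal below it.

(2) Overhauser$^5$ showed that the Hartree–Fock Fermi gas is unstable against spin density waves, and such solutions are well known for polyenes.$^6$ For the electron gas, the energy gain has been bounded on both sides.$^7$ These results do not identify the minimizer.

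(3) Bach, Lieb, and Solovej$^8$ found all minimizers for the half-filled Hubbard model on bipartite lattices. Their proof uses particle–hole symmetry, which the polymer lacks. The recent rigorous phase diagram of Ref. 9 compares prescribed families of states.

(4) Gap equations with a logarithmic kernel, and their self-energy correction, are known from color superconductivity.$^{10}$ Siedentop$^{11}$ recently proved asymptotics of this kind for a translation-invariant density-matrix functional. The sine profile and the number $\pi^2+4$ below have their precedents in these works.

Our aim is to find the minimizer without assuming its period or its spin structure. We first construct an antiferromagnetic solution. We then show that every other periodic state has higher energy, by an amount that controls its distance from a slowly rotating antiferromagnet.

Let $x=(l,i)$ denote atom $i\in\{1,\dots,N\}$ of molecule $l\in\mathbb Z$. With $\nu$ electrons per atom and each pair counted once, the Hamiltonian is

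$$H=\sum_{x,y,\sigma}h(x,y)c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x(n_{x\uparrow}-\tfrac\nu2)(n_{x\downarrow}-\tfrac\nu2)+\frac U2\sum_{x\ne y}w(x,y)(n_x-\nu)(n_y-\nu).\tag1$$

For the polymer,$^4$ $N=60$ and $\nu=61/60$. The hopping is $-(1-a)t$ on two opposite hexagon–hexagon bonds $\langle1,2\rangle$ and $\langle3,4\rangle$, and $-t$ on the other bonds of the molecule. It is $-at$ from atoms 1, 2 to their mirror images 3, 4 in the next molecule. The Ohno potential is

$$w(x,y)=\big[1+(Ur_{xy}/Vr_0)^2\big]^{-1/2},\tag2$$

where $r_{xy}$ is the distance and $r_0$ the mean bond length. The geometry and the ratio $V/U>0$ are fixed; Ref. 4 takes $V/U=1/2$.

A *state* is a projection $\gamma$ on the one-electron space, including spin, that is periodic with some period and has ${\rm tr}\,\gamma=N\nu$. Here tr is the trace per molecule, avg is the average over molecules, and $\|Y\|^2={\rm tr}\,Y^*Y$. For a periodic function, $\|\cdot\|$ is the root mean square per molecule. Up to a constant, the Hartree–Fock energy per molecule is

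$$\mathcal E(\gamma)={\rm tr}\,h\gamma+\frac U2D(\rho_\gamma-\nu)-\frac U2{\rm tr}\,\gamma\,(w\circ\gamma).\tag3$$

In Eq. (3), $\rho_\gamma$ is the density, $\circ$ multiplies kernels entrywise, and $D(\rho)={\rm avg}\sum_{i,y}\rho(x)w(x,y)\rho(y)$. The last sum is taken molecule by molecule and converges by neutrality.

We shall use only three properties of the real, symmetric, translation-invariant kernels $h$ and $w$.

(A1) The hopping has finite range. Its Bloch matrix $h(k)-\mu_0$ is invertible except at $k=\pm\pi/2$, where a simple eigenvalue crosses zero with slope $\pm v$, $v>0$. The filling $\nu$ is that of this Fermi sea.

(A2) The interaction satisfies $w_{ij}(r):=w((l+r,i),(l,j))=\kappa/|r|+O(r^{-2})$ with $\kappa>0$, and $w\ge c>0$ as a quadratic form. In particular, $D(\rho)\ge c\|\rho\|^2$.

(A3) A reflection $R:(l,i)\mapsto(-l,\bar i)$ preserves $h$ and $w$.

Let $\psi(l,j)=e^{i\pi l/2}u_j$ be the Bloch function at the Fermi point, with $|u|=1$ and $R\psi=\bar\psi$. Put $W(r)=\sum_{ij}|u_i|^2|u_j|^2w_{ij}(r)$ and define

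$$g=\frac{\kappa U}{\pi v},\qquad g_2=\lim_{q\to0}\big[\hat W(q)+2\kappa\log|q|\big],\qquad g_3=D({\rm Re}\,\psi^2)-D({\rm Im}\,\psi^2).\tag4$$

Thus $g_3$ is the umklapp amplitude. If it is negative, we replace $R$ by the reflection about the midpoint between two molecules. This multiplies $\psi^2$ by $\pm i$ and reverses the sign of $g_3$. Hence we may take $g_3\ge0$.

**Theorem 1.** *Assume (A1)–(A3) and $g_3\ne0$. There are $U_0,c>0$ such that the following holds for $0<U<U_0$.*

*(i) The minimizers of $\mathcal E$ among all states are exactly $\gamma_{\mathbf e}=S+M\,\mathbf e\cdot\boldsymbol\sigma$, where $\mathbf e$ is a unit vector. The operators $S$ and $M$ are spin independent. Translation by one molecule preserves $S$ and reverses the sign of $M$.*

*(ii) The gap of the Fock operator and the spin density along $\mathbf e$ are*

$$E_g=4v\exp\Big[-\frac{\pi}{2\sqrt g}-\frac{\pi^2+4}{16}+\frac{g_2+g_3}{2\kappa}\Big]\big(1+O(\sqrt g)\big),\tag5$$

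$$\langle n_{x\uparrow}-n_{x\downarrow}\rangle=\frac{E_g}{\pi v\sqrt g}\big({\rm Re}\,\psi(x)^2+O(\sqrt g)\big).\tag6$$

*(iii) For every state $\gamma$ there is a periodic field of unit vectors $\mathbf n(l)$ such that, with $\nabla$ the lattice difference,*

$$\mathcal E(\gamma)-\mathcal E(\gamma_{\mathbf e})\ge c\big(E_g\|\gamma-S-M\,\mathbf n\cdot\boldsymbol\sigma\|^2+\|\nabla\mathbf n\|^2\big).\tag7$$

**Theorem 2.** *The C₆₀-polymer satisfies (A1)–(A3) for every $0<a\le0.7$, and $g_3\neq0$ for all but finitely many such $a$. For all sufficiently small $a$, the reflection about a molecular center gives $g_3>0$, so the moments are centered on the molecules.*

*Proof of Theorem 2.* The mirror plane normal to the chain gives (A3). The tail in (A2) holds with $\kappa=Vr_0/(Ud_0)$, where $d_0$ is the lattice constant. The function (2) is a mixture of Gaussians of all widths with positive weights. Each Gaussian is positive semidefinite, and the narrow ones are diagonally dominant on the lattice. This proves (A2).

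Let $\mathsf A$ be the adjacency matrix of C₆₀. Its thirtieth largest eigenvalue is $0.618\ldots$. It is followed by the inversion-odd triplet $\varepsilon_L=-0.138\ldots$ and then by $-0.381\ldots$.$^{12}$

The three perpendicular mirror planes reduce the molecule to a hexagon $\rm B_1C_1B_2C_2B_3C_3$, with an atom ${\rm A}_j$ attached to each ${\rm C}_j$. Atoms 1–4 are the images of ${\rm A}_1$. Let $\pi_1=1,\pi_2,\pi_3$ be the parities, where $\pi_2$ refers to $1\leftrightarrow2$ and $\pi_3$ to $1\leftrightarrow3$. Let $e_{\pi_2\pi_3}$ be the corresponding unit vector on atoms 1–4. Then $G_{\pi_2\pi_3}=\langle e_{\pi_2\pi_3},(\varepsilon-\mathsf A)^{-1}e_{\pi_2\pi_3}\rangle$ is the amplitude ${\rm A}_1$ in the system

$$(\varepsilon-\pi_{j+1}){\rm A}_j=(1+\pi_j){\rm C}_j+\delta_{j1},\quad(\varepsilon-\pi_j){\rm B}_j={\rm C}_{j-1}+{\rm C}_j,\quad\varepsilon{\rm C}_j={\rm A}_j+{\rm B}_j+{\rm B}_{j+1},$$

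with $j$ taken modulo 3. Put $b_\pm=1/(\varepsilon\mp1)$ and $y=\varepsilon-b_+-b_-$. Elimination gives

$$\begin{aligned}
G_{-+}^{-1}&=\varepsilon+1-(\varepsilon-b_+)^{-1}-\big[\varepsilon-b_+-2b_--2b_+^2/(\varepsilon-4b_+)\big]^{-1},\\
G_{--}^{-1}&=\varepsilon+1-(\varepsilon-b_-)^{-1}-\big[\varepsilon-2b_+-b_--2b_-^2/(\varepsilon-2b_-)\big]^{-1},\\
G_{++}^{-1}&=\varepsilon-1-2\big[\varepsilon-2b_+-2b_+^2/(\varepsilon-5b_+)\big]^{-1},\\
G_{+-}^{-1}&=\varepsilon-1-2\big[\varepsilon-2b_+-2b_+^2y/(y^2-2b_-y-b_-^2)\big]^{-1}.
\end{aligned}\tag8$$

We need the following values, where decimals are rounded.

| $\varepsilon$ | $G_{-+}$ | $G_{--}$ | $G_{++}$ | $G_{+-}$ |
|---|---|---|---|---|
| $-0.2$ | $-2.89$ | $1.31$ | | |
| $0$ | $3/2$ | $2/3$ | | |
| $0.1$ | $0.874$ | $0.522$ | $-0.510$ | $-0.629$ |

Each $G$ decreases between its poles. Hence $G_{-+}$ has a pole at $\varepsilon_L$. By inversion parity, $G_{--}$ has none there. Monotonicity and the table give $G_{-+}>G_{--}$ on both $(\varepsilon_L,0]$ and $[0,0.1]$. For $0<a\le0.7$, the equation $a(G_{-+}+G_{--})=1$ has exactly one root $\varepsilon_F\in(\varepsilon_L,0.1)$, and this root increases strictly with $a$.

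In each sector $\pi_2=\mp1$, the matrix $-h(k)/t-\mathsf A$ is $\pm2a$ times a rank-one projection. The two perturbation determinants are

$$1-2a\big[\cos^2\tfrac k2\,G_{-+}+\sin^2\tfrac k2\,G_{--}\big],\qquad1+2a\big[\sin^2\tfrac k2\,G_{++}+\cos^2\tfrac k2\,G_{+-}\big].$$

At $\varepsilon_F$ the first equals $-a(G_{-+}-G_{--})\cos k$, and the second exceeds $1-1.4\times0.63>0$. Thus 31 levels lie below $\mu_0=-t\varepsilon_F$ for $|k|<\pi/2$, and 30 for $|k|>\pi/2$. This is (A1), with 61 electrons and $v=t(G_{-+}-G_{--})/|G_{-+}'+G_{--}'|$.

Finally, $u$ is proportional to $(\varepsilon_F-\varepsilon_L)(\varepsilon_F-\mathsf A)^{-1}(e_{-+}\pm ie_{--})$. This vector is rational in $\varepsilon_F$, and it is real and nonzero at $\varepsilon_L$. For the central reflection, $g_3$ is therefore a rational function of $\varepsilon_F$ that is positive at $\varepsilon_L$. It has finitely many zeros. ∎

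We now turn to Theorem 1. Constants depend only on $h$ and $w$, and $U$ is small. A spinless operator of period two acts on the waves $e^{ipl}(i^l\xi_++i^{-l}\xi_-)$, $|p|\le\pi/2$, through a $2N\times2N$ symbol. The symbol extends to all $p$, since a shift by $\pi$ exchanges the two components. We call an operator *even* if it commutes with translation by one molecule, and *odd* if it anticommutes with it.

A prime on a symbol denotes $d/dp$. We write $|\cdot|$ for the operator norm of a symbol and for the Hilbert–Schmidt norm of a block of a kernel. Let $P$ project on $(u,0)$ and $(0,\bar u)$, and let $\tau_j$ be the Pauli matrices in this basis, extended by zero. For a large parameter $L$, put

$$\begin{gathered}m=\frac{\pi}{2\sinh L},\qquad\omega=\sqrt{p^2+m^2},\qquad s=\int_{|p|}^{\pi/2}\frac{dp'}{\omega(p')}\in[0,L],\\ f_0=\sin\frac{\pi s}{2L},\qquad\lambda=v\omega(1+gs),\\ \beta=\frac{g_2+g_3}{2\kappa}-\log\frac\pi2,\qquad L_*=\frac\pi{2\sqrt g}+\frac{\pi^2+4}{16}-\beta.\end{gathered}\tag9$$

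We always have $|L-L_*|\le1$, so $U\asymp L^{-2}$ and $m$ is exponentially small in $L$.

By (A2), $\hat w_{ij}(q)+2\kappa\log|q|$ is Hölder continuous of order $1/2$ on $[-\pi,\pi]$. With $s'=s(p')$,

$$\log\frac{\pi}{2|p-p'|}=\min(s,s')+k_0(p,p'),\qquad\sup_p\int|k_0(p,p')|\frac{dp'}{\omega(p')}\le C.\tag{10}$$

Indeed, $k_0=\log\big(\max(|p|,|p'|)/|p-p'|\big)+O\big(\log(1+m/|p'|)\big)$, and both integrals are bounded by scaling.

Let $\mathcal T$ have the kernel $(\pi/2L)^2\min(s,s')$ on $[0,L]$. Its eigenfunctions are $\sin((2j+1)\pi s/2L)$, with eigenvalues $(2j+1)^{-2}$. Write $\langle f\rangle=\frac2L\int_0^Lf_0f\,ds$. The map $f\mapsto\mathcal Tf-\langle f\rangle f_0$ annihilates $f_0$, and its norm on $L^\infty$ is at most $2\sum_{j\ge1}(2j+1)^{-2}<1/2$.

We seek a Fock operator $F_0-\Delta\sigma_z$, with $F_0=h+\Sigma-\mu$, whose negative spectral projection $S+M\sigma_z$ satisfies

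$$\Sigma=U\,{\rm diag}\,[w(\rho_S-\nu)]-Uw\circ S,\qquad\Delta=Uw\circ M.\tag{11}$$

Write $F_\pm=F_0\mp\Delta$, $\Gamma_\pm={\rm sgn}\,F_\pm=J\mp2M$, and $A_\pm=\Gamma_\pm F_\pm=A\pm B$. Thus $J=1-2S$.

**Lemma 1.** *Equations (11) have a solution with the correct electron number that satisfies (12)–(18) below, with $L=L_*+O(1/L)$.*

*Proof.* Fix a large $K$. Consider triples $(L,\Sigma,\Theta)$ in which $\Sigma$ is even, $\Theta$ is odd, both are real and symmetric and commute with $R$, and

$$|L-L_*|\le1,\quad|\Sigma|,\ |\Sigma'-vgs_*\tau_3|\le KU,\quad|\Theta|,\ \sqrt{m_*}\,\|\Theta'\|\le K/L_*.\tag{12}$$

Stars refer to $L=L_*$. This set is nonempty, convex, and compact in the uniform norm. We write $O_K$ for errors that depend on $K$. All other constants are independent of $K$ once $U$ is small.

Put $\Delta=vm(f_0\tau_1+\Theta)$, and choose $\mu$ so that $F_0$ keeps its zero eigenvalues at $p=0$. From now on $u,\psi,P,\tau_j,W$ refer to $F_0$. This changes $u$, $g_2$, and $g_3$ by $O_K(U)$, which is within the errors below. The symmetries give $P\Delta P=vmf\tau_1$, where $f$ is real and even in $p$, and $|f-f_0|\le K/L_*+O_K(U)$. Moreover,

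$$F_0P=O(|p|),\qquad PF_0'P=v(1+gs)\tau_3+O(|p|)+O_K(U).\tag{13}$$

Since $\int_0^ps\,dp'=p\,(s(p)+O(1))$, it follows that

$$PF_\pm P=vp(1+gs)\tau_3\mp vmf\tau_1+O(\omega^2)+O_K(U\omega).$$

The explicit part has eigenvalues $\pm\lambda+O_K(m/L)$, because $1-f_0\le C\log(2\omega/m)/L$. For small $p$, a unitary $1+O(\omega)$ decouples this block from the others and changes it by $O(\omega^2)$. For the remaining $p$, (A1) gives invertibility. With $A_0$ the modulus of $F_0(0)$, we obtain

$$A_\pm\ge c\,\omega,\qquad A_\pm=A_0+O(\omega),\qquad PA_\pm P=\lambda P+O_K(\omega^2+U\omega+m/L).\tag{14}$$

The number of negative eigenvalues is independent of $p$, so the electron number is that of the Fermi sea.

Suppose that $G_1,G_2$ satisfy the first two relations in (14), and that $G_1Y+YG_2=Z$. Then

$$|Y|\le C\big(|PZP|/\omega+|Z|\big),\qquad|Y-PYP|\le C|Z|.\tag{15}$$

Indeed, the map $Y\mapsto Z$ has an inverse of norm $O(1/\omega)$. It differs by $O(\omega)$ from $Y\mapsto\{A_0,Y\}$, which annihilates the block $PYP$ and is boundedly invertible on the other blocks.

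Direct multiplication gives

$$A_+(\Gamma_--\Gamma_+)+(\Gamma_--\Gamma_+)A_-=(F_--F_+)-\Gamma_+(F_--F_+)\Gamma_-.\tag{16}$$

This identity holds for any two invertible Hermitian matrices. Consequently,

$$|M|+|J-{\rm sgn}\,F_0|\le Cm/\omega,\qquad\|J'\|+\|M'\|\le C\|(1+|\Delta'|)/\omega\|\le Cm^{-1/2}.\tag{17}$$

The block form above gives $P\Gamma_+\Delta\Gamma_-P=-vmf\tau_1+O_K(m\omega+mU)$. By (15) and (16), $M=PMP+O(m)$. The $P$-block of (16) now yields

$$M=\frac m{2\omega}\Big[\frac f{1+gs}\,\tau_1+O_K\Big(\omega+U+\frac m{L\omega}\Big)\Big].\tag{18}$$

Let $\tilde\Sigma,\tilde\Delta$ be the right sides of (11). Neutrality and $w_{ij}\in\ell^2$ give $|\tilde\Sigma|\le CU$. The negative projection of $F_0(k)$ is uniformly Lipschitz apart from its two jumps. Applying the first bound in (17) for $|r|\le1/m$, and the second for $|r|>1/m$, the Schwarz inequality gives

$$S(r)=\frac{i^ruu^*-i^{-r}\bar uu^T}{2\pi ir}\,1_{0<|r|\le1/m}+S_1(r),\qquad\sum_r|S_1(r)|\le C.$$

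The sum $\sum_{1\le r\le1/m}r^{-1}\cos pr$ is $s+O(1)$ for $|p|\le\pi/2$ and is bounded for $\pi/2\le|p|\le\pi$. Hence $\tilde\Sigma'=vgs\tau_3+O(U)$.

Next,

$$\tilde\Delta_{+-,ij}(p)=U\int_{-\pi/2}^{\pi/2}\frac{dp'}{2\pi}\big[\hat w_{ij}(p-p')M_{+-,ij}(p')+\hat w_{ij}(p-p'+\pi)M_{-+,ij}(p')\big].$$

The second kernel is Hölder continuous except for an integrable logarithm at $|p-p'|=\pi$, where $\omega(p')\asymp1$. Insert (10) and (18), and define $\tilde f$ by $P\tilde\Delta P=vm\tilde f\tau_1$. Each error in (18) contributes $O_K(Um)$, so

$$\begin{aligned}\tilde\Delta&=vm\big[(\mathcal Tf)\tau_1+O(1/L)\big],\\ \tilde f&=g\int_0^L\frac{\min(s,s')+\beta}{1+gs'}f(s')\,ds'+O(|p|^{1/2}/L)+O_K(U).\end{aligned}\tag{19}$$

Put $\eta=\langle\tilde f\rangle=\langle f\rangle+O(1/L)$, and let $\tilde\Theta$ be the value of $\Theta$ that corresponds to $\tilde\Delta/\eta$. The $L^\infty$ bound on $\mathcal T$ gives $|\tilde\Theta|\le(K/2+C)/L_*$. Since $rw_{ij}(r)$ is bounded, $\|\tilde\Delta'\|\le CU\|M\|\le CU\sqrt m$. Also $\|f_0'\|\le C/(L\sqrt m)$.

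Let $\tilde L$ be the point of $[L_*-1,L_*+1]$ nearest to $L+1-\eta$. For large $K$, the continuous map $(L,\Sigma,\Theta)\mapsto(\tilde L,\tilde\Sigma,\tilde\Theta)$ preserves (12). Schauder's theorem gives a fixed point, at which $\langle f\rangle=1$. We fix $K$ from here on.

Using $\int_0^Lsf_0^2\,ds=L^2(\frac14+\pi^{-2})$ and $\int_0^Lf_0\,ds=2L/\pi$ in (19), we find

$$\eta=\frac{4gL^2}{\pi^2}\Big[1-2gL\Big(\frac14+\frac1{\pi^2}\Big)+\frac{2\beta}L\Big]+O(L^{-2})=1+\frac{2(L-L_*)}L+O(L^{-2}).\tag{20}$$

At a fixed point, $\eta>1$ forces $L=L_*-1$, and $\eta<1$ forces $L=L_*+1$. Both contradict (20). Thus $\eta=1$, Eqs. (11) hold, and $L=L_*+O(1/L)$. ∎

The eigenvalues of the small block give $E_g=2vm(1+O(1/L))$. Equation (18) gives $2M(x,x)=4\pi^{-2}mL\,{\rm Re}\,\psi(x)^2+O(m)$. These are Eqs. (5) and (6). It remains to prove (7), which implies (i).

The definitions of $A$, $B$, $J$, and $M$ give

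$$\begin{gathered}J^2+4M^2=1,\qquad\{J,M\}=0,\qquad\{A,B\}=-\{F_0,\Delta\},\\ F_0=AJ-2BM,\qquad\Delta=2AM-BJ.\end{gathered}\tag{21}$$

The operator $B$ vanishes in the half-filled bipartite Hubbard model. In our case it is small compared with the gap.

**Lemma 2.** *We have $|A'|\le C(1+|\Delta'|)$ and*

$$|B|\le Cm/L,\qquad\|B'\|+\|\Delta'\|+\Big\|M-\frac m{2\omega}\tau_1\Big\|\le C\sqrt m/L.\tag{22}$$

*Proof.* The modulus is a Lipschitz function of a Hermitian matrix, which gives the bound on $A'$. The bounds on $\Delta'$ and $M$ follow from (12) and (18).

Now use (13), $\Delta=vmf_0\tau_1+O(m/L)$, $|p|f_0\le C/L$, and $\{\tau_1,\tau_3\}=0$. They show that $\{F_0,\Delta\}$ and $P\{F_0',\Delta\}P$ are $O(m/L)$, and that $P\{F_0,\Delta\}P=O(|p|m/L)$. Apply (15) to $\{A,B\}=-\{F_0,\Delta\}$ and to its derivative. This gives $|B|\le Cm/L$ and $|B'|\le C(m/(L\omega)+m+|\Delta'|)$. ∎

Fix a state $\gamma$ and put $X=\gamma-S$. All fields below have one common period, a multiple of the period of $\gamma$, of 4, and of $\lceil1/m\rceil$. For a vector field $\mathbf n$, we write $\mathsf n=\mathbf n(l)\cdot\boldsymbol\sigma$. If $G$ is spinless and even or odd, its kernel gives

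$$\|[G,\mathsf n]\|\le C\|G'\|\,\|\nabla\mathbf n\|.\tag{23}$$

Choose a real unit field $\mathbf n$ that minimizes

$$\mathcal D=m\|Z\|^2+\|\nabla\mathbf n\|^2,\qquad Z=X-M\mathsf n.$$

The operator $Z$ need not be Hermitian. Its columns in molecule $l$ compare $\gamma$ with the uniform antiferromagnet of direction $\mathbf n(l)$. The condition $\gamma^2=\gamma$ is equivalent to $X^2-M^2=\frac12\{J,X\}$, that is,

$$ZZ^*=\tfrac12\{J,X\}-M\mathsf nZ^*-Z\mathsf nM.\tag{24}$$

**Lemma 3.** *Let $I(Z)=\frac U2D(\rho_Z)-\frac U2{\rm tr}\,Z^*(w\circ Z)$ and $\mathcal Q={\rm tr}\,Z^*AZ+I(Z)$. Then*

$$\mathcal E(\gamma)-\mathcal E(\gamma_{\mathbf e})=\mathcal Q+O(\mathcal D/L).\tag{25}$$

*Proof.* The operator $M\mathsf n$ carries no charge, and its exchange energy is independent of $\mathbf n$. By (11), the left side of (25) equals ${\rm Re\,tr}\,Z^*(F_0-\Delta\mathsf n)+I(Z)$. Equation (24) gives ${\rm tr}\,Z^*AZ={\rm Re\,tr}\,Z^*AG$, where $G=J-2M\mathsf n$. By (21), the remainder in (25) is exactly ${\rm Re\,tr}\,Z^*BG\mathsf n$.

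Rewrite (24) as $2ZZ^*=GZ^*+ZG^*+J\mathsf nM+M\mathsf nJ$. Multiplying by $B\mathsf n$ and taking the trace gives

$${\rm Re\,tr}\,Z^*\{B,\mathsf n\}G=2\,{\rm Re\,tr}\,B\mathsf nZZ^*-{\rm Re\,tr}\,(\mathsf nJ\mathsf nMB+\mathsf nM\mathsf nJB).$$

By (17), (22), and (23), $\|\{B,\mathsf n\}G-2BG\mathsf n\|\le C\sqrt m\,\|\nabla\mathbf n\|/L$. The first term on the right is $O(m\|Z\|^2/L)$. In the second, use

$${\rm tr}\,\mathsf nG_1\mathsf nG_2={\rm tr}\,G_1G_2+\tfrac12{\rm tr}\,[\mathsf n,G_1][\mathsf n,G_2].$$

The main terms add up to ${\rm tr}\,\{J,M\}B=0$, and the commutator terms are $O(\|\nabla\mathbf n\|^2/L)$. ∎

The next lemma shows that allowing complex directions of any length does not give an essentially better fit to $\gamma$.

**Lemma 4.** *For every complex vector field $\mathbf z$, we have $\mathcal D\le Cd^2$, where $d^2=m\|X-M\mathsf z\|^2+m^2\|\nabla\mathbf z\|^2$.*

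*Proof.* Write $\mathbf z=\mathbf x+i\mathbf y$ and $\varphi_\pm(q)=\|M(\cdot+q)\pm M\|$. Since $X$ is Hermitian, Parseval's identity gives

$$\sum_q\big(\varphi_-(q)^2|\hat{\mathbf x}(q)|^2+\varphi_+(q)^2|\hat{\mathbf y}(q)|^2\big)=\|M\mathsf z-\mathsf z^*M\|^2\le4d^2/m.$$

By (22), $\varphi_+\ge c\sqrt m$ for $|q|\le1$, and $\varphi_-\ge c\sqrt m$ for $m\le|q|\le1$. Subadditivity then gives $\varphi_-\ge c|q|/\sqrt m$ for $|q|\le m$. Modes with $|q|>1$ are controlled by $\nabla\mathbf z$. The part $\mathbf x_0$ of $\mathbf x$ with $|q|\le m$ therefore satisfies $m\|\mathbf z-\mathbf x_0\|+\|\nabla\mathbf x_0\|\le Cd$.

By (23), $(J-2X)M$ and $JM-2M^2\mathsf x_0$ differ in norm by at most $Cd/\sqrt m$. Compare their columns in molecule $l$. Since $J-2X$ is unitary, the squared norms of these columns are, respectively,

$$\|M\|^2\quad\text{and}\quad\|M\|^2+4\|M^2\|^2\big(|\mathbf x_0(l)|^2-1\big).$$

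Both $\|M\|^2$ and $\|M^2\|^2$ are of order $m$. Hence $m\|\,|\mathbf x_0|-1\|\le Cd$.

Choose a residue class modulo $\lceil1/m\rceil$ on which the mean of $(|\mathbf x_0|-1)^2$ is at most its overall mean. On this class, let $\mathbf n_1$ be a unit vector nearest to $\mathbf x_0$. In between, interpolate at constant speed along shortest arcs. The Schwarz inequality on each interval gives $\|\nabla\mathbf n_1\|+m\|\mathbf n_1-\mathbf x_0\|\le Cd$. The minimality of $\mathbf n$ completes the proof. ∎

We now reduce $\mathcal Q$ to the two Fermi points. By (14), $A\ge c(\omega+1-P)$. Put $T={\rm tr}\,Z^*AZ+{\rm tr}\,ZAZ^*$. Then

$$T\le3\,{\rm tr}\,Z^*AZ+C\mathcal D.\tag{26}$$

To see this, note that $Y=Z^*-Z=[M,\mathsf n]$ has norm at most $C\|\nabla\mathbf n\|/\sqrt m$, and that $AY=[AM,\mathsf n]-[A,\mathsf n]M$. Both terms have norm at most $C\sqrt m\,\|\nabla\mathbf n\|$. For the first, use $2AM=\Delta+BJ$. For the second, expand $\mathbf n$ in Fourier modes and use Lemma 2. Thus ${\rm tr}\,Y^*AY\le C\|\nabla\mathbf n\|^2$, and (26) follows.

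Let $\Psi$ map a pair $\phi_\pm(l)$ with momenta $|p|\le\pi/2$ to $\psi\phi_++\bar\psi\phi_-$, and let it vanish on other momenta. Then $\Psi\Psi^*=P$. For a large constant $C_0$, define

$$\chi=(1-C_0\omega)_+,\qquad\zeta=\chi\Psi^*Z\Psi,\qquad Z_1=Z-\Psi\zeta\Psi^*,\qquad\xi(l)=\zeta(l,l).$$

The entries $\xi_{\pm\pm}$ and $\xi_{\pm\mp}$ are spin matrices. The Schwarz inequality and $\int dp/\omega=2L$ give, for every $r$,

$$\|Z_1\|^2+\|\nabla\zeta\|^2+\|\nabla\zeta^*\|^2\le CT,\qquad{\rm avg}\,|\zeta(l+r,l)|^2\le CLT.\tag{27}$$

For the densities at a single Fermi point, the Pauli principle removes the factor $L$.

**Lemma 5.** *We have $\|\xi_{++}\|^2+\|\xi_{--}\|^2\le C(T+\mathcal D)$.*

*Proof.* We treat $\xi_{++}$; the other case is the same. If all columns of $E$ have norm at most $b$, then the diagonal of $E^*Y$ has root mean square at most $Cb\|Y\|$. Thus a symbol $O(\omega+m/\omega)$ acting on either side of $Z$ contributes $O(\sqrt T)$ to the diagonal, because $\int(\omega+m/\omega)^2dp/\omega\le C$. In particular, we may drop $\chi$.

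Split the $+$ component of $\Psi$ into $\Psi_>+\Psi_<$ according to the sign of $p$. In $\Psi_>^*Z\Psi_<$, a momentum transfer $q$ restricts $p$ to an interval of length at most $|q|$, on which $\omega(p)+\omega(p-q)\ge|q|$. Its diagonal is therefore $O(\sqrt T)$ by the Schwarz inequality. The other mixed term is treated in the same way.

By (17), $J\Psi_>=\Psi_>+O(\omega+m/\omega)$. In $\Psi_>^*Z\Psi_>$ we may therefore replace $Z$ by

$$\tfrac12\{J,Z\}=ZZ^*+M\mathsf nZ^*+Z\mathsf nM-\tfrac12M[\mathsf n,J],$$

where (24) was used. The last three terms contribute $O(\sqrt{\mathcal D})$, since $\|M\|\le C\sqrt m$.

For the first term we use Rumin's argument.$^{13}$ Let $\varrho(l)$ be the squared norm of the columns of $Z^*\Psi_>$ at $l$. The operator $Z$ is uniformly bounded. Hence the corresponding columns of $Z^*\Psi_>1_{\omega>e}$ have norm at least $(\sqrt{\varrho(l)}-C\sqrt e)_+$. Squaring, integrating over $e>0$, and averaging gives $\|\varrho\|^2\le CT$. The term with $\Psi_<$ differs only by a sign. ∎

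*Proof of Theorem 1(iii).* By Lemma 3, it suffices to show $\mathcal Q\ge c\mathcal D$. We may assume $\mathcal Q\le\mathcal D$.

We begin with the kinetic term. Equation (14) and the Schwarz inequality give $A\ge\chi^2\lambda P+c(1-\chi P)^2-C(U\omega+m/L)$. Here $C_0$ is chosen to absorb the $O(\omega^2)$ terms where $\chi>0$, and $A\ge c\omega$ suffices where $\chi=0$. Apply this inequality to $ZP$, and $A\ge cm$ to $Z(1-P)$. We obtain

$${\rm tr}\,Z^*AZ\ge{\rm tr}\,\zeta^*\lambda\zeta+cm\|Z_1\|^2-C\mathcal R,\qquad\mathcal R=L^{-3/2}T+L^{-1}\mathcal D.\tag{28}$$

For the exchange term, let Tr be the spin trace and $g_1=D({\rm Re}\,\psi^2)+D({\rm Im}\,\psi^2)$. We claim that

$${\rm tr}\,Z^*(w\circ Z)={\rm avg}\Big[\sum_rW(r)|\zeta(l+r,l)|^2+2\,{\rm Re\,Tr}\,(g_3\xi_{+-}^*\xi_{-+}+g_1\xi_{++}^*\xi_{--})\Big]+O(\sqrt L\,T).\tag{29}$$

Terms containing $Z_1$ fall within the error, by (27) and $w_{ij}\in\ell^2$. Expand the rest in the four entries of $\zeta$. Their squares give the sum with $W$. Every mixed product carries a factor $(-1)^l$, $(-1)^{l+r}$, or $(-1)^r$.

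In the first two cases, sum by parts in $l$. In the third, subtract the value at $r=0$ and sum by parts in $r$; the alternating tails of $w_{ij}$ are $O(1/|r|)$. The subtracted values give the $g_1$ and $g_3$ terms. Each remainder contains a coefficient $O(1/(1+|r|))$, one entry of $\zeta$, and one difference of $\zeta$. It is $O(\sqrt L\,T)$ by (27). This proves (29).

For the direct term, (27) and Lemma 5 show that $\rho_Z=\psi^2\,{\rm Tr}\,\xi_{+-}+\bar\psi^2\,{\rm Tr}\,\xi_{-+}$, up to an error of norm $C\sqrt{T+\mathcal D}$. Since $g_3>0$, the function ${\rm Re}\,\psi^2$ is not zero. Hence the form

$$|\xi_{++}|^2+|\xi_{--}|^2+g_3|\xi_{+-}-\xi_{-+}|^2+\sum_i|u_i^2\,{\rm Tr}\,\xi_{+-}+\bar u_i^2\,{\rm Tr}\,\xi_{-+}|^2$$

vanishes only on the complex span of the three matrices $\tau_1\otimes\sigma_j$. It bounds $c|\xi^\perp|^2$ from above, where $\perp$ denotes the component orthogonal to this span. Combining (A2), Lemma 5, (28), and (29) gives

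$$\mathcal Q\ge cm\|Z_1\|^2+{\rm avg}\big[\mathfrak q(\zeta(l+\cdot,l))+cU|\xi^\perp(l)|^2\big]-C\mathcal R,\tag{30}$$

where

$$\mathfrak q(\alpha)=\int\lambda|\hat\alpha|^2\frac{dp}{2\pi}-\frac U2\Big[\sum_rW(r)|\alpha(r)|^2+g_3|\alpha(0)|^2\Big].$$

Put $\phi=\omega\hat\alpha$, and let $\|\cdot\|_\omega$ be the norm of $L^2(dp/\omega)$. Extend $\mathcal T$ by zero on functions odd in $p$. By (10) and Schur's test, $2\pi\mathfrak q/v$ is the form of $1-\mathcal T+\mathcal W+O(L^{-3/2})$, where

$$\mathcal W=gs-(4gL^2/\pi^2-1)\mathcal T-\tfrac12g\beta\,|1\rangle\langle1|.$$

The error includes the Hölder remainder of $\hat W$, whose contribution has norm $O(U\sqrt L)$. The operator $\mathcal W$ has norm $O(1/L)$. By (20) with $\eta=1$, its normalized expectation in $f_0$ is $O(L^{-2})$. Also, $1-\mathcal T\ge8/9$ on the complement of $f_0$. Writing $\phi=\frac12myf_0+\phi_1$ with $\phi_1\perp f_0$, we obtain

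$$\mathfrak q(\alpha)\ge c\|\phi_1\|_\omega^2-CL^{-3/2}\|\phi\|_\omega^2,\qquad\alpha(0)=\frac{mL}{\pi^2}\,y+O(\sqrt L\,\|\phi_1\|_\omega).$$

Apply this entrywise to $\alpha=\zeta(l+\cdot,l)$, and decompose $y(l)=\tau_1\otimes\mathsf z(l)+y^\perp(l)$. Since $UL^2\asymp1$ and ${\rm avg}\,\|\phi\|_\omega^2\le CT$, Eq. (30) gives

$$\mathcal Q\ge c\mathcal N-C\mathcal R,\qquad\mathcal N=m\|Z_1\|^2+{\rm avg}\,\|\phi_1\|_\omega^2+m^2\|y^\perp\|^2.\tag{31}$$

With $M_0=mf_0\tau_1/(2\omega)$, the same decomposition gives

$$m\|\zeta-M_0\mathsf z\|^2\le C\mathcal N,\qquad m^2\|\mathbf z\|^2+L^{-1}{\rm avg}\,\|\phi\|_\omega^2\le C(\mathcal N+\mathcal D).\tag{32}$$

By (29) and the operator bounds above, $-I(Z)\le C\,{\rm avg}\,\|\phi\|_\omega^2+C\mathcal R$. Together with $\mathcal Q\le\mathcal D$ and (26), this gives $T\le CL(\mathcal N+\mathcal D)$. Equation (31) therefore becomes

$$\mathcal Q\ge c\mathcal N-CL^{-1/2}\mathcal D.\tag{33}$$

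It remains to compare $\mathcal N$ with $\mathcal D$. Let $\mathbf z_0$ be the part of $\mathbf z$ with $|q|\le\sqrt m$. The part of $\zeta$ with larger momentum transfer has squared norm at most $CT/\sqrt m$. Hence $m\|\zeta-M_0\mathsf z_0\|^2\le C(\mathcal N+\sqrt m\,T)$.

Truncate $M_0$ to $|p|\le1$, which changes it by $O(m)$. Then $\Psi M_0\mathsf z_0\Psi^*=\Psi M_0\Psi^*\mathsf z_0$, and $\|\Psi M_0\Psi^*-M\|\le C\sqrt m/L$ by (18). Using (32), we find

$$m\|X-M(\mathsf n+\mathsf z_0)\|^2+m^2\|\nabla(\mathbf n+\mathbf z_0)\|^2\le C(\mathcal N+\mathcal D/L).$$

Lemma 4, applied to $\mathbf n+\mathbf z_0$, now gives $\mathcal D\le C\mathcal N$ for large $L$. By (33), $\mathcal Q\ge c\mathcal D$. No constant depends on the period of $\gamma$. This proves (7) and completes the proof of Theorem 1. ∎

We can now compare with Ref. 4. Theorem 2 covers its whole range $0<a\le0.5$, apart from at most finitely many values. At weak coupling the ground state is antiferromagnetic, so the magnetization does not first appear at a positive $U$. A finite set of wave numbers cuts off the logarithm in (10) and could produce an apparent threshold, but we have not examined the numerical calculation.

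The threshold was used in Ref. 4 as an argument against an effective Hubbard chain. That argument no longer applies, although the two models do differ. The Hartree–Fock gap of the Hubbard chain is of order $\exp(-{\rm const}/U)$, whereas the Coulomb tail gives the much larger gap (5). The short-range part of the interaction enters the prefactor. Through the sign of $g_3$, it also decides whether the moments are centered on the molecules or on the four-membered rings.

Our results have several limits. We have not computed $U_0$, so the theorems do not settle the phase diagram for $U$ of order $t$. The possible zeros of $g_3$ are not treated. The statements concern the Hartree–Fock theory of one rigid chain, and they do not assert long-range order in its exact many-body ground state.

In summary, we have identified all periodic Hartree–Fock minimizers for a class of weakly interacting Coulomb chains that includes the doped C₆₀-polymer. They are the spin rotations of one antiferromagnet of period two. Equations (5) and (6) give its gap and moment, and Eq. (7) bounds the energy cost of any periodic departure from it.
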